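# Persistence time of SIS infections on sparse networks: extremal networks and the effect of heterogeneity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the mean persistence time of a susceptible-infectious-susceptible (SIS) infection on a fixed sparse network, at any infection rate and with no annealed or mean-field approximation. Among all networks whose in-degrees, or whose out-degrees, are at most $d$, we prove that the random $d$-regular directed network sustains infection longest, to leading order. Among undirected networks of degree at most $d$, the random $d$-regular graph does so. A corresponding result holds for populations divided into groups, and in each case the maximal exponent is given by a variational formula of Bethe type. For the directed configuration model with one degree held constant, we prove that greater variability in the other can only shorten persistence, again to leading order. The extremal results rest on a new inequality for percolation on graph covers.

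**Keywords: Contact process; extinction time; directed configuration model; graph covers; Bethe approximation**

## 1 Introduction

An infection that is endemic in a population of $N$ individuals typically persists for a mean time $\tau$ that grows exponentially with $N$. A basic question is how the exponent $(\ln\tau)/N$ depends upon the contact network, and in particular which networks make it largest.

For homogeneous mixing, the exponent was found by Andersson and Djehiche [1]. Clancy [9] found it for directed networks with constant in-degree or constant out-degree, and showed that it decreases as the other degree becomes more variable. This was refined in [10], and heterogeneity in both degrees was studied by semi-classical methods in [13, 14]. All of these network results use the annealed approximation, in which contacts are in effect redrawn continually. On a fixed network of bounded degree, neighbours remain correlated however large the population, and the approximation does not become exact.

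Much less is known for fixed networks. The threshold for exponentially long persistence on random regular graphs was located in [15, 18], and Cator and Don [8] gave lower bounds for the exponent on several random graphs. Schapira and Valesin [20] proved that the exponent converges for various percolation models at sufficiently high infection rates. These results do not identify the most persistent networks, or say whether the conclusions of [9] hold without the approximation.

We answer both questions. Random regular networks are the most persistent among *all* networks obeying the same degree bound, whatever their clustering, community structure or degree correlations (theorems 2 and 3). The ordering found in [9] holds for the directed configuration model itself, and extends to heterogeneity in both degrees (theorem 4).

The starting point is theorem 1: rewiring $k$ copies of a network, so that everyone keeps the same kinds of contact, can only make extinction less likely. Ruozzi [19] proved such an inequality for models with log-supermodular weights, which the SIS model does not have. We combine his functional inequality with an induction modelled on that of van den Berg and Kahn [6]. Percolation on covers was studied by Benjamini and Schramm [4], and covers have been used for other extremal problems on regular graphs, for instance in [12]. The link between covers and the Bethe approximation is due to Vontobel [21]. That approximation has been applied numerically to rare events in epidemics [11].

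Section 2 defines the model, and section 3 collects general theory. Section 4 proves the rewiring inequality. Section 5 derives the persistence time formulae and identifies the extremal networks. Section 6 treats degree heterogeneity, and section 7 lists open problems. Two lemmas are proved in the Appendix.

## 2 The SIS infection model on a fixed network

A *network* $H$ consists of a set $V$ of $N$ individuals joined by *links*. A one-way link is a single arc, and a two-way link is a pair of opposite arcs. Loops and parallel links are allowed. Arc $e$ transmits at rate $\kappa_e>0$, and individual $v$ recovers at rate $\gamma_v>0$.

In any sequence of networks, we assume that degrees are bounded and that rates come from a fixed finite set. We write $C$ for constants not depending upon $N$, and "whp" for "with probability tending to 1 as $N\to\infty$".

We use the usual graphical construction. Each arc carries a Poisson process of arrows of rate $\kappa_e$, and each individual a Poisson process of recovery marks of rate $\gamma_v$. An infection path moves forward in time, may follow arrows, and avoids recovery marks. Let $I^S(t)$ be the set reached at time $t$ by paths from $S\times\{0\}$. Define
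$$\Phi_T(H)=P\big(I^V(T)=\emptyset\big),$$
and let $\tau(H)$ be the mean extinction time starting from $V$. Restarting from $V$ at multiples of $T$ gives
$$\tau(H)\le T/\Phi_T(H).\tag{1}$$
Adding arcs decreases $\Phi_T$. Reversing all arcs leaves $\Phi_T$ and $\tau$ unchanged, by time reversal; we call this duality.

For a strongly connected network, one may equally use the mean time $\tau_q$ to extinction from quasi-stationarity, as in [9]. From any non-empty state, everyone is infected one time unit later with probability at least $p=e^{-CN\ln N}$. Hence $1-\Phi_t\le p^{-1}e^{-t/\tau_q}$, and so $\tau_q\le\tau\le(1+CN\ln N)\tau_q$.

To describe a population divided into groups, we use a fixed network $G$ whose individuals label the groups. A *$k$-lift* of $G$ has individuals $(v,i)$, for $v$ in $G$ and $1\le i\le k$. Each link $l$ of $G$, with ends $u,v$, is given a permutation $\sigma_l$, and a copy of $l$ joins $(u,i)$ to $(v,\sigma_l(i))$ for each $i$. Rates are inherited from $G$. In the *random lift* $G_k$, the permutations are independent and uniform.

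More generally, $H$ is *in-regular over $G$*, with group size $k$, if there is a map from $H$ to $G$ such that:

- it is $k$-to-one on individuals;
- it sends links to links of the same kind, and preserves ends, directions and all rates;
- it maps the arcs into each individual bijectively to the arcs into its image.

Members of a group then receive the same kinds of contact, but may have very different numbers of outgoing one-way links. *Out-regular* is defined likewise, using outgoing arcs. Every lift is both in-regular and out-regular.

Finally, in the *directed configuration model*, each individual has prescribed numbers of in-stubs and out-stubs, and one-way links are formed by a uniformly random matching of out-stubs to in-stubs.

## 3 General theory regarding extinction probabilities

Consider a finite directed graph $D$ whose arcs are open independently, and fix a set $W$ of target vertices. Let $\varphi_D(S)$ be the probability that no open path leads from $S$ to $W$, so that $\varphi_D(S)=0$ if $S$ meets $W$.

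Recall that $g\ge0$ is *log-supermodular* if $g(x)g(y)\le g(x\vee y)g(x\wedge y)$. Random variables are *associated* if any two increasing functions of them have non-negative covariance. We require three known results.

**(P1)** The function $S\mapsto\varphi_D(S)$ is log-supermodular.

**(P2)** Let $Y$ be the set of vertices reached from $S$, and $Z$ the set from which $W$ is reached. Conditional upon there being no open path from $S$ to $W$, the variables $1\{v\in Y\}$ and $1\{v\notin Z\}$ are associated.

Property (P1), and (P2) for $Y$ alone, are given by the directed versions of theorems 1.1 and 1.3 of [5]; see section 3 of that paper. The rest of (P2) follows as in theorem 1.5 of [5]. Given $Y$, the set $Z$ is determined by unconditioned percolation outside $Y$. It is therefore conditionally associated, by Harris' inequality, and stochastically decreasing in $Y$.

**(P3)** ([19], section 3.1.) For $\omega^1,\dots,\omega^j\in\{0,1\}^n$, let $z^m$ be their coordinatewise $m$th largest. Suppose that $g$ is log-supermodular on $\{0,1\}^{jn}$, that $f_1,\dots,f_j\ge0$, and that $g(\omega^1,\dots,\omega^j)\le\prod_m f_m(z^m)$ everywhere. Then $\sum g\le\prod_m\sum f_m$.

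To apply these, divide $[0,T]$ into $M$ steps of small length $h=T/M$. On $V\times\{0,\dots,M\}$, open the arc from $(v,n)$ to $(v,n+1)$ with probability $1-\gamma_vh$. For each arc $e$ from $u$ to $v$, open an arc from $(u,n)$ to $(v,n+1)$ with probability $\kappa_eh$. Let $\Phi_{T,M}(H)$ be the probability of no open path from level $0$ to level $M$.

For fixed $H$, this model converges to the graphical construction as $M\to\infty$. In particular $\Phi_{T,M}\to\Phi_T$, and (P2) holds in continuous time. We shall also need a comparison that is uniform in $N$.

**Lemma 1.** Given $T,\varepsilon>0$, there is $M_0$, not depending upon $N$, such that $\Phi_T(H)\le e^{\varepsilon N}\Phi_{2T,M}(H)$ for all $M\ge M_0$.

The next lemma says that (1) is sharp, to leading order, for the random networks of interest.

**Lemma 2.** Let $H$ be one of the following:

(a) the random lift $G_k$, where $G$ is strongly connected and has more links than individuals;

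(b) a uniformly random simple $d$-regular graph with two-way links, where $d\ge3$;

(c) a directed configuration model with all in-degrees equal to $d\ge2$, and positive out-degrees whose empirical distribution converges.

In (b) and (c), suppose that all arcs have rate $\kappa$ and all individuals have rate $\gamma$. Then for every $\varepsilon>0$ there is $T$ such that, whp,
$$\ln\tau(H)\ge-\ln\Phi_T(H)-\varepsilon N .$$

## 4 The effect of rewiring

The extinction probability for $k$ disjoint copies of $G$ is $\Phi_T(G)^k$. No lift has a larger one.

**Theorem 1.** For every network $G$, every $k$-lift $H$ of $G$ and every $T>0$,
$$\Phi_T(H)\le\Phi_T(G)^k .$$
The same holds for $\Phi_{T,M}$.

*Proof.* We prove a more general statement. Let $D$ and $W$ be as in section 3. Let $\tilde D$ be a $k$-lift of $D$, with inherited probabilities, whose targets are all copies of vertices in $W$. For a set $S$ of vertices of $\tilde D$, let $S^{[m]}$ be the set of vertices of $D$ having at least $m$ copies in $S$. We claim that
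$$\varphi_{\tilde D}(S)\le\prod_{m=1}^k\varphi_D\big(S^{[m]}\big).\tag{2}$$
The theorem follows by applying (2) to the space-time graphs of section 3 and letting $M\to\infty$.

We use induction on the number of vertices of $D$. The claim is trivial if $S$ is empty or contains a target. Otherwise, choose a vertex $v$ having the largest number, $j\ge1$ say, of copies in $S$. Then $v\in S^{[m]}$ for $m\le j$, while $S^{[m]}=\emptyset$ for $m>j$. Let $D'$, $\tilde D'$ and $S'$ be obtained by deleting $v$ and all its copies.

Let $\omega^1,\dots,\omega^j$ record the states of the arcs leaving the $j$ copies of $v$ in $S$, omitting copies of loops at $v$. These vectors are independent, with a common product law $p$. Let $\tilde\Gamma(\omega)$ be the set of heads of these open arcs in $\tilde D'$, and put
$$g(\omega)=\varphi_{\tilde D'}\big(S'\cup\tilde\Gamma(\omega)\big)\prod_{i=1}^jp(\omega^i).$$
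Any open path in $\tilde D'$ from $S'\cup\tilde\Gamma(\omega)$ to a target gives one in $\tilde D$ from $S$. Hence $\varphi_{\tilde D}(S)\le\sum g$.

We have $\tilde\Gamma(\omega\vee\omega')=\tilde\Gamma(\omega)\cup\tilde\Gamma(\omega')$ and $\tilde\Gamma(\omega\wedge\omega')\subseteq\tilde\Gamma(\omega)\cap\tilde\Gamma(\omega')$. Since $\varphi_{\tilde D'}$ is decreasing, (P1) shows that $g$ is log-supermodular.

For a state $z$ of the non-loop arcs leaving $v$ in $D$, let $\Gamma(z)$ be the set of heads of open arcs. For $m\le j$, put
$$f_m(z)=\varphi_{D'}\big(S'^{[m]}\cup\Gamma(z)\big)\,p(z).$$
Since $v\in S^{[m]}$, we have $\sum f_m=\varphi_D(S^{[m]})$.

Different copies of an arc have different heads. So if an arc is open in at least $m$ of the $\omega^i$, its head has at least $m$ copies in $\tilde\Gamma(\omega)$. Thus
$$\big(S'\cup\tilde\Gamma(\omega)\big)^{[m]}\supseteq S'^{[m]}\cup\Gamma(z^m).$$
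Also $\prod_ip(\omega^i)=\prod_mp(z^m)$. The induction hypothesis, with the factors for $m>j$ bounded by 1, now gives $g(\omega)\le\prod_{m\le j}f_m(z^m)$. Property (P3) yields (2). $\square$

## 5 Persistence time formulae and the most persistent networks

A *history* is a vector $x\in\{0,1\}^{M+1}$, recording the steps at which an individual is infected. A *star* at $v$ is a collection $s=(x,(x_e))$, consisting of a history $x$ for $v$ and a history $x_e$ for each arc $e$ into $v$. Given these histories up to step $n$, the probability that $v$ is susceptible at step $n+1$ is
$$q_n=(\gamma_vh)^{x(n)}\prod_e\big(1-\kappa_eh\,x_e(n)\big).$$
We give the star the weight
$$K_v(s)=1\{x(0)=1,\ x(M)=0\}\prod_{n=0}^{M-1}q_n^{1-x(n+1)}(1-q_n)^{x(n+1)} .$$

The stars at the two ends of a link each give it a *reading*. For a one-way link $e$, the reading is the history of the tail: this is $x$ in the star at the tail, and $x_e$ in the star at the head. For a two-way link, it is the ordered pair of histories of the two ends. Then $\Phi_{T,M}$ is the sum of $\prod_vK_v(s_v)$ over all choices of stars for which the two readings of every link agree.

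Call a family $\mu=(\mu_v)$ of probability distributions on stars *consistent* if the two readings of each link $l$ have the same distribution $\pi_l$. Writing Ent for entropy, define
$$A_{T,M}(G)=\min_{\mu\ \mathrm{consistent}}\left\{\sum_v\sum_s\mu_v(s)\ln\frac{\mu_v(s)}{K_v(s)}+\sum_l\mathrm{Ent}(\pi_l)\right\},\tag{3}$$
$$A(G)=\inf_{T>0}\ \liminf_{M\to\infty}A_{T,M}(G).\tag{4}$$

**Theorem 2.** Let $G$ be strongly connected, with more links than individuals.

(i) For every $\varepsilon>0$ there is $C$ such that every network $H$ that is in-regular or out-regular over $G$, with any group size $k$, satisfies
$$\ln\tau(H)\le\big(A(G)+\varepsilon\big)k+C .$$

(ii) Random lifts attain this bound: $(\ln\tau(G_k))/k\to A(G)$ in probability.

*Proof.* We first compute $E\Phi_{T,M}(G_k)$ for an arbitrary network $G$, following [21]. Assign stars to all individuals, with empirical distribution $\mu_v$ in group $v$. There are $\exp\big(k\sum_v\mathrm{Ent}(\mu_v)+O(\ln k)\big)$ such assignments.

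The readings can agree only if $\mu$ is consistent. In that case, $\sigma_l$ matches them with probability $\exp(-k\,\mathrm{Ent}(\pi_l)+O(\ln k))$, independently for different $l$. There are polynomially many possible $\mu$, and so
$$E\Phi_{T,M}(G_k)\le\exp\big(-kA_{T,M}(G)+O(\ln k)\big).\tag{5}$$
The consistent families supported on $\{K_v>0\}$ form a non-empty rational polytope, on which the expression in (3) is continuous. Keeping a single rational $\mu$ close to the minimiser gives
$$\limsup_{k\to\infty}\frac1k\ln E\Phi_{T,M}(G_k)=-A_{T,M}(G).$$
For fixed $T$ we have $\Phi_{T,M}(G_k)\ge e^{-Ck}$ for all large $M$, so $A(G)$ is finite. Moreover, theorem 1 now shows that, for *every* network $G$,
$$-\ln\Phi_{T,M}(G)\le A_{T,M}(G).\tag{6}$$

Let $H$ be in-regular over $G$, and let $\mu$ attain the minimum in (3) for $G$. Give each member of group $v$ the distribution $\mu_v$. This is possible because a star involves only incoming arcs, and the resulting family is consistent on $H$. Each individual and each link of $G$ has $k$ preimages, so $A_{T,M}(H)\le kA_{T,M}(G)$. Applying (6) to $H$, letting $M\to\infty$ and using (1),
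$$\ln\tau(H)\le\ln T+k\liminf_{M\to\infty}A_{T,M}(G).$$
This proves (i) in the in-regular case, and hence the upper bound in (ii).

For the lower bound, fix $\varepsilon>0$ and take $T$ from lemma 2. Choose $M$ so large that lemma 1 applies and $A_{2T,M}(G)\ge A(G)-\varepsilon$. By (5) and Markov's inequality, whp,
$$\ln\tau(G_k)\ge-\ln\Phi_{2T,M}(G_k)-2\varepsilon N\ge\big(A(G)-2\varepsilon\big)k-2\varepsilon N .$$
Since $N/k$ is constant, (ii) follows.

By (ii) and duality, $A(G)$ is unchanged when all arcs are reversed. This gives (i) in the out-regular case. $\square$

Now let every arc have rate $\kappa$ and every individual rate $\gamma$. Write $A_d^{\rightarrow}$ for $A(G)$ when $G$ is a single individual with $d$ one-way loops. Its random lift is the *random $d$-regular directed network*, formed from $d$ independent permutations. Here (3) becomes
$$\min_\mu\sum\mu(x,x_1,\dots,x_d)\ln\frac{\mu(x,x_1,\dots,x_d)}{K(x,x_1,\dots,x_d)\,\pi(x_1)\cdots\pi(x_d)},$$
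where the $d+1$ marginals of $\mu$ must have a common value $\pi$.

For undirected networks, define $A_d$ as in (4), with (3) replaced by
$$\min_\mu\left\{\sum\mu\ln\frac\mu K+\frac d2\,\mathrm{Ent}(\pi)\right\}.\tag{7}$$
In (7), $\mu$ must be invariant under permutations of $x_1,\dots,x_d$, and the distribution $\pi$ of $(x,x_1)$ must be symmetric.

**Theorem 3.** Let $\kappa,\gamma>0$.

(i) For $d\ge2$, let $\tau_N^*$ be the maximum of $\tau$ over networks of $N$ individuals in which every in-degree is at most $d$, or every out-degree is at most $d$. Then $(\ln\tau_N^*)/N\to A_d^{\rightarrow}$. The random $d$-regular directed network has the same limit, in probability.

(ii) For $d\ge3$, let $\tau_N^*$ be the maximum of $\tau$ over undirected networks of $N$ individuals with all degrees at most $d$. Then $(\ln\tau_N^*)/N\to A_d$. The random $d$-regular graph has the same limit, in probability.

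*Proof.* (i) Treat every arc as a one-way link. If the in-degrees are at most $d$, add loops until they equal $d$, and number the arcs into each individual. The network is then in-regular over a single individual with $d$ loops, and theorem 2 applies. Duality deals with out-degrees.

(ii) On any $d$-regular undirected network, giving every individual the minimiser of (7) yields a consistent family. By (6), $-\ln\Phi_{T,M}$ per individual is at most the value of (7).

If $H$ has degrees at most $d$, take two copies and join each individual to its twin by enough parallel links to make the degree $d$. The resulting network has extinction probability at most $\Phi_{T,M}(H)^2$, so the same bound holds for $H$. Letting $M\to\infty$ and using (1) gives $\limsup(\ln\tau^*_N)/N\le A_d$.

Next, pair $dN$ stubs uniformly at random. Assign stars with empirical distribution $\mu$, and let $\pi$ be the average over $i$ of the distribution of $(x,x_i)$. The readings agree when each stub marked $(x,x')$ is paired with one marked $(x',x)$. This requires $\pi$ to be symmetric, and then has probability at most $\exp(-\tfrac12dN\,\mathrm{Ent}(\pi)+O(\ln N))$, by Stirling's formula.

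Symmetrising $\mu$ over $x_1,\dots,x_d$ preserves $\pi$ and $\sum\mu\ln K$, and does not decrease its entropy. So (5) holds with $N$ in place of $k$ and (7) in place of (3). The pairing is simple with probability bounded away from zero, so the same is true for the random $d$-regular graph. Lemmas 1 and 2 give the lower bound as before. When $dN$ is odd, we bound $\tau_N^*$ from below by leaving one individual isolated. $\square$

Two comparisons follow at once from (i). An undirected network is a special directed network, so $A_d\le A_d^{\rightarrow}$. An arc may be split into $m$ parallel arcs, so $A_d^{\rightarrow}(\kappa)\le A_{md}^{\rightarrow}(\kappa/m)$. Thus sharing the same total infection rate among more contacts can only increase the exponent.

## 6 The effect of degree heterogeneity

We now compare two directed configuration models. Suppose that individual $u$ has in-degree $a$ and out-degree $b$, and that $u'$ has in-degree $a'$ and out-degree $b'$, where
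$$a\le a',\qquad b\ge b'\ge1 .$$
A *transfer* moves one out-stub from $u'$ to $u$. The same operation with "in" and "out" interchanged is also called a transfer. A transfer makes one of the degrees more variable, without increasing the covariance between the two.

**Theorem 4.** Let $H^{(1)},H^{(2)}$ be directed configuration models on $N$ individuals, with mean degree at least 1 and common rates $\kappa,\gamma$. Suppose that the degrees of $H^{(2)}$ are obtained from those of $H^{(1)}$ by a sequence of transfers, followed by changes to $o(N)$ individuals, all degrees remaining bounded. Let $\varepsilon>0$.

(i) For every $T$, whp, $\ \ln\Phi_T(H^{(2)})\ge\ln\Phi_T(H^{(1)})-\varepsilon N$.

(ii) Suppose that $H^{(1)}$ has constant in-degree $d\ge2$ and positive out-degrees, or vice versa. Then, whp,
$$\frac{\ln\tau(H^{(2)})}N\le\frac{\ln\tau(H^{(1)})}N+\varepsilon .$$

When the in-degrees are constant, the transfer hypothesis holds whenever the second out-degree sequence majorizes the first, by Muirhead's lemma [17]. It therefore holds when the limiting out-degree distributions are in convex order, which is the condition used in theorem 4 of [9]. Indeed, if $\Delta$ bounds the degrees, majorization is then achieved by changing a slowly vanishing proportion of the second sequence to the values $0$ and $2\Delta$, with one further entry adjusted to preserve the sum.

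Further transfers within each out-degree class can make the in-degree variable too, independently of the out-degree. So the theorem also covers networks with both kinds of heterogeneity.

*Proof.* Part (ii) follows from part (i), inequality (1) for $H^{(2)}$, and lemma 2(c) for $H^{(1)}$. Here we use duality if necessary, and pass to subsequences along which the degree distribution converges. It remains to prove (i).

*Step 1: a perturbation.* Adding an arc changes $\ln\Phi_T$ by at most $\kappa T$, since the arc carries no arrow with probability $e^{-\kappa T}$. Revealing the matching one stub at a time, Azuma's inequality shows that $\ln\Phi_T$ is whp within $o(N)$ of its mean. Changing $o(N)$ degrees changes this mean by $o(N)$, since the matchings can be coupled to differ in $o(N)$ arcs. We need therefore only consider the effect of transfers upon the mean.

We use two devices from the theory of spin systems: a reserve of unused stubs, as in [3], and weak external fields, as in [2]. Fix $\delta\in(0,1)$. Make each arc *inactive*, so that it carries no arrows, independently with probability $\delta$. Choose $(s_1,s_2)$ uniformly from $[0,\delta]^2$. On each individual's time line, place Poisson *sources* at rate $s_1$ and Poisson *sinks* at rate $s_2$. All points at time $0$ are also sources, and all points at time $T$ are sinks.

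Let $\mathcal D$ be the event that no infection path joins a source to a sink, and put
$$\Psi=E[-\ln P(\mathcal D)].$$
Here $P$ refers to the Poisson marks, and $E$ to the matching, the inactive arcs and $(s_1,s_2)$. Then $\Psi$ is within $C\delta N$ of $E[-\ln\Phi_T]$, with $C$ independent of $\delta$. Each transfer increases the sum of squared degrees, so there are at most $CN$ transfers. It suffices to show that, for fixed $\delta$, one transfer increases $\Psi$ by at most $o(1)$, uniformly in the degree sequence. By duality we may suppose that it moves an out-stub.

*Step 2: decay of correlations.* In any network of at most $N$ individuals, let $Y_v(t)$ indicate that $(v,t)$ is reached from a source, and $Z_v(t)$ that it reaches a sink. In this step, all variances and covariances are conditional upon $\mathcal D$. By (P2), the variables $Y_v(t)$ and $1-Z_v(t)$ are associated.

Put $\mathcal Y=\sum_v\int_0^TY_v(t)\,dt$. Then $P(\mathcal D)$ is the mean of $e^{-s_2\mathcal Y}1\{Y_v(T)=0\text{ for all }v\}$. So the first derivative of $-\ln P(\mathcal D)$ in $s_2$ lies in $[0,NT]$, and the second derivative is $-\mathrm{Var}\,\mathcal Y$. Hence $\int_0^\delta\mathrm{Var}\,\mathcal Y\,ds_2\le NT$. The same argument applies to $Z$ and $s_1$.

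With $U_v=\int_0^T(Y_v(t)-Z_v(t))\,dt$, we conclude that, on average over $(s_1,s_2)$,
$$\sum_{v,w}\mathrm{Cov}(U_v,U_w)\le4NT/\delta .\tag{8}$$
By association, every covariance between the variables $Y$ and $1-Z$ contributes non-negatively to (8).

We also use the following observation, which goes back to Lebowitz [16]. Let $\xi_1,\dots,\xi_n$ be associated $\{0,1\}$-valued variables, divided into classes, and let $c$ be the sum of the covariances between different classes. Since $\sum_J\xi_i-\prod_J\xi_i$ is increasing for any index set $J$,
$$0\le\mathrm{Cov}\Big(\prod_J\xi_i,\prod_{J'}\xi_j\Big)\le\sum_{J\times J'}\mathrm{Cov}(\xi_i,\xi_j).$$
Thus every joint moment is within $c$ of its value when the classes are made independent. By inclusion-exclusion, the two joint laws are within $3^nc$ in total variation.

*Step 3: removing $u$ and $u'$.* Use the same matching of stubs before and after the transfer. Let $H_0$ consist of the other $N-2$ individuals and the active arcs among them, and let $\mathcal D_0$ be the event $\mathcal D$ for $H_0$. Then
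$$-\ln P(\mathcal D)=-\ln P(\mathcal D_0)-\ln R,\qquad R=P(\mathcal D\mid\mathcal D_0).$$
The transfer affects only $R$. Moreover $R$ is bounded away from zero: it is enough that $u,u'$ each recover, and have no arrows and no Poisson sources or sinks. We may therefore ignore events of probability $o(1)$.

Whp, at least $\delta N/2$ stubs of each kind belonging to $H_0$ are unused in $H_0$, and no arc has both ends in $\{u,u'\}$. Given this and $H_0$, the stubs of $u,u'$ are matched to uniformly chosen distinct unused stubs. Up to an error $O(1/N)$ in total variation, we may take their partners to be independent. Any given individual is then chosen with probability $O(1/N)$.

Let $R_u$ be the analogue of $R$ when $u$ alone is added, and each of its arcs is attached to its partner in a *separate* copy of $H_0$. These copies have independent Poisson marks, each conditioned upon its own $\mathcal D_0$. Define $R_{u'}$ similarly. We claim that
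$$E\,|R-R_uR_{u'}|\to0.\tag{9}$$

First consider paths that leave $\{u,u'\}$ and return. Such a path requires a time-ordered chain of arrows in $H_0$, possibly empty, from one partner to another. By Harris' inequality, conditioning upon $\mathcal D_0$ does not make this more likely. The mean number of chains from a given individual is bounded, so the averaged probability is $O(1/N)$.

In the absence of such paths, $\mathcal D$ is decided by the marks at $u,u'$, the arrows on their arcs, and the values of $Y$ or $Z$ in $H_0$ at the partners, at the times of those arrows. The rule is the same as for separate copies. The number of arrows involved is tight. By (8), the expected sum of the covariances between values belonging to different arcs is $O(1/N)$. The total variation bound of step 2 now gives (9).

Given $H_0$ and $(s_1,s_2)$, let $g(a,b)$ be the mean of $-\ln R_u$ for an individual of degrees $(a,b)$, averaged over its partners and the activity of its arcs. Since $R_u$ and $R_{u'}$ are also bounded away from zero, the transfer changes $\Psi$ by
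$$E\big[\{g(a,b+1)-g(a,b)\}-\{g(a',b')-g(a',b'-1)\}\big]+o(1).\tag{10}$$

*Step 4: the sign.* Consider $u$ attached to its separate copies of $H_0$, with the partners fixed, and condition upon $\mathcal D$ for this network. Attach one more out-arc to a new copy. This multiplies $R_u$ by the probability that $Y_u$ vanishes on an independent random finite set of times, namely those at which the new arc carries an arrow leading to a sink.

Attaching two more out-arcs requires two such events, both decreasing in $Y_u$. By (P2), the resulting factor is at least the product of the separate factors. Taking logarithms and averaging,
$$g(a,b+2)-g(a,b)\le2\{g(a,b+1)-g(a,b)\}.$$

Similarly, one more in-arc requires $Z_u$ to vanish on an independent random finite set. Adding both an in-arc and an out-arc requires at least both conditions. By (P2) they are negatively correlated, so the resulting factor is at most the product of the separate factors. Hence
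$$g(a+1,b+1)-g(a+1,b)\ge g(a,b+1)-g(a,b).$$

The increment $g(a,b+1)-g(a,b)$ is therefore non-increasing in $b$ and non-decreasing in $a$. Since $a\le a'$ and $b\ge b'$, the expectation in (10) is at most zero. $\square$

## 7 Discussion and open problems

The two qualitative conclusions of [9] thus hold on actual sparse networks. With one degree held constant, persistence is greatest when the other is constant too, and decreases as it becomes more variable. Theorem 3 adds that no special arrangement of the links can improve upon a random one. Inequality (6) shows that the Bethe approximation never overestimates the extinction probability, on any finite network.

Several questions remain. Our inequalities are not shown to be strict. Formula (4) is variational rather than explicit. Theorem 4 compares configuration models without identifying their exponents. Its part (ii) requires one degree of the less heterogeneous network to be constant; this is needed only for lemma 2, and extending that lemma would remove the restriction.

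It would also be of interest to know whether the degree bound in theorem 3(i) can be replaced by a bound on the spectral radius, which corresponds to fixing the basic reproduction number. Finally, our proofs rely upon the percolation representation, and so do not cover general infectious period distributions.

## Appendix

### A.1 Proof of lemma 1

Fix $\alpha\in(0,1)$, and put $h=2T/M$ and $h'=(1-\alpha/2)h$. Cut the graphical construction into $M$ slabs of length $h'$, noting that $Mh'\ge T$. In a given slab, let $X_v$ indicate that $v$ has a recovery mark. For an arc $e$ from $u$ to $v$, let $O_e$ indicate that $e$ carries an arrow and $X_u=X_v=0$. Infection crosses the slab at $v$ if $X_v=0$, and along $e$ if $O_e=1$.

Condition upon all $X_w$ with $w\ne v$, and upon any collection of the $O_e$. Either this forces $X_v=0$, or all the revealed $O_e$ at $v$ are zero. The latter has probability at least $e^{-Ch'}$ when $X_v=0$. So the conditional odds of $X_v=1$ are at most $(e^{\gamma_vh'}-1)e^{Ch'}$, which is at most $\gamma_vh$ for small $h$.

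Now reveal the $O_e$ one at a time, and then the $X_v$. For small $h$, each $O_e$ equals 1 with conditional probability at least
$$(1-e^{-\kappa_eh'})(1-\gamma_uh-\gamma_vh)\ge(1-\alpha)\kappa_eh .$$
The construction therefore dominates the discrete model with infection rates $(1-\alpha)\kappa_e$, whose extinction probability is thus at least $\Phi_T$. Raising these rates to $\kappa_e$ opens no further arc with conditional probability at least $e^{-C\alpha TN}$. Hence $\Phi_{2T,M}\ge e^{-C\alpha TN}\Phi_T$, and we take $\alpha$ small. $\square$

### A.2 Two properties of the random networks

Let $Z^v(t)$ be the set of $w$ with an infection path from $(w,0)$ to $(v,t)$. We show that the networks of lemma 2 have the following properties, where $0/0=0$.

**(E)** For every $\delta>0$ there is $\eta>0$ such that, whp, at least $\eta N$ arcs leave every set $S$ with $\delta N\le|S|\le(1-\delta)N$.

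**(D)** For every $\varepsilon>0$ there is $\delta>0$ such that, for each fixed $t$, whp every set $F$ with $|F|\le\delta N$ satisfies
$$\sum_vE\,\frac{|Z^v(t)\cap F|}{|Z^v(t)|}\le\varepsilon N .$$

The expectation in (D) is over the Poisson marks. Below, $\theta(\eta)$ denotes any quantity tending to zero with $\eta$, and $\mathrm{Ent}(x)$ is the binary entropy function.

*Proof of (E).* Case (b) is due to Bollobás [7]. For the other cases we use a counting bound. For large $n$, a uniformly random subset of $\{1,\dots,n\}$, of any prescribed size, differs from a given set of density $x$ in at most $\eta n$ places with probability at most
$$\exp\big(-n\,\mathrm{Ent}(x)+\theta(\eta)n\big).\tag{11}$$

In case (a), relabel within groups so that the permutations on a spanning tree of $G$ are the identity. At least two other permutations remain, and they are independent and uniform. Suppose that fewer than $\eta N$ arcs leave $S$, and let $S_v\subseteq\{1,\dots,k\}$ be its part in group $v$. For each arc of $G$ from $u$ to $v$, we have $|S_u|\le|S_v|+\eta N$. By strong connectivity, all the $|S_v|$ agree to within $C\eta N$. So for every link $l$, with ends $u,v$, the sets $\sigma_l(S_u)$ and $S_v$ differ in at most $C\eta N$ places.

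For small $\eta$, there is then a single subset of $\{1,\dots,k\}$, of density $x\in[\delta/2,1-\delta/2]$, that two independent permutations both map to within $C\eta N$ of itself. There are at most $e^{k\,\mathrm{Ent}(x)}$ candidates of density $x$. Applying (11) to each permutation, a union bound shows that whp there is no such set.

In case (c), let $W_n(w)$ be $d^{-n}$ times the number of directed walks of length $n$ from $w$. Each out-stub leads to a uniformly chosen individual. So the empirical distribution of $(W_n,W_{n+1})$ converges in probability to that of successive terms of a Galton–Watson martingale, with bounded positive offspring numbers of mean $d$. This martingale converges in $L^2$ to an almost surely positive limit. For every $S$,
$$\sum_{e\text{ entering }S}W_n(\mathrm{head}\,e)-\sum_{e\text{ leaving }S}W_n(\mathrm{head}\,e)=d\sum_{w\in S}\big(W_n(w)-W_{n+1}(w)\big).$$
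Given $\eta'>0$, choose $\alpha>0$ and then $n$ so that, whp,
$$d\,\#\{w:W_n(w)<\alpha\}\le\eta'N/2,\qquad d\sum_w|W_n(w)-W_{n+1}(w)|\le\alpha\eta'N/4 .$$
Since $W_n$ is bounded, there is $\eta\le\eta'$ such that any set left by fewer than $\eta N$ arcs is entered by at most $\eta'N$ arcs.

For such a set $S$, of density $x$, the in-stubs matched to out-stubs of $S$ differ from the in-stubs of $S$ in at most $2\eta'N$ places. By (11), this has probability at most $\exp(-dN\,\mathrm{Ent}(x)+\theta(\eta')N)$. There are at most $e^{N\,\mathrm{Ent}(x)}$ candidates and $d\ge2$, so (E) follows on taking $\eta'$ small.

*Proof of (D).* A time-ordered chain of $r$ arrows ends at $v$ during $[0,t]$ with probability at most $(Ct)^r/r!$. For fixed $r$, whp all but $o(N)$ individuals have a tree as their $r$-neighbourhood. Up to an arbitrarily small multiple of $N$, we may therefore compute the sum in (D) by choosing a uniform member of $Z^v(t)$ on the infinite limiting tree, discarding it if it lies at depth $r$ or more, and mapping it into $H$.

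In case (a), the chosen member is the end of the lift from $v$ of a random non-backtracking walk in $G$, whose law depends only upon the group of $v$. Each fixed walk maps one group bijectively to another. The sum is therefore at most $|F|$ times the number of groups.

In case (b), by symmetry, the chosen member is the end of a uniform non-backtracking walk of independent random length. Such a walk preserves the uniform distribution, so the sum is at most $|F|$.

In case (c), $Z^v(t)$ lies in the $d$-ary tree of incoming arcs, and the chosen member is uniform given its depth. By the Cauchy–Schwarz inequality, the sum is whp at most
$$\max_{n<r}\sum_{w\in F}W_n(w)\le C\sqrt{N|F|}.$$
Here $C$ does not depend upon $r$ or $t$, since the martingale is bounded in $L^2$. $\square$

### A.3 Proof of lemma 2

Fix $\delta\in(0,1/2)$. We first show that the infection returns quickly from any sizeable set to its endemic level. Precisely, there are $L_0$ and $c>0$ such that, whp, some integer $L\in[1,L_0]$ satisfies
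$$P\big(|I^V(L)\setminus I^S(L)|>\delta N\big)\le e^{-cN}\quad\text{whenever }|S|\ge\delta N.\tag{12}$$

Put $\zeta=\delta/10$, and take $\delta'\le\delta$ from (D) with $\varepsilon=\zeta$. By (E), there is a constant $r_0$ such that, for every $S$ as in (12), all individuals outside some set $F$ with $|F|\le\delta'N$ can be reached from $S$ in at most $r_0$ steps.

Each $w\notin F$ is infected at time 1 along a fixed such route with probability bounded below. These events are independent for individuals more than $2r_0$ apart. So there is a constant $m$ such that any set having $m$ members outside $F$ meets $I^S(1)$ with probability at least $1-\zeta$.

By duality, $Z^v(t)$ is distributed as an SIS process on the reversed network, started from $v$. From at most $2m$ infected individuals, that process dies out within unit time with probability at least some $q>0$. Hence
$$\sum_{t=0}^\infty P\big(0<|Z^v(t)|\le2m\big)\le1/q .$$
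There is therefore an integer $t<L_0=\lceil1/(q\zeta)\rceil$ for which these probabilities sum over $v$ to at most $\zeta N$. Put $L=t+1$.

Let $Z$ be the set of individuals at time 1 with a path to $(v,L)$. It is distributed as $Z^v(t)$ and is independent of $I^S(1)$. If $v\in I^V(L)\setminus I^S(L)$, then one of the following holds:

- $0<|Z|\le2m$;
- more than half of $Z$ lies in $F$;
- $Z$ has at least $m$ members outside $F$ but misses $I^S(1)$.

Summed over $v$, these events have probabilities at most $\zeta N$, $2\zeta N$ and $\zeta N$ respectively.

Choose $r$ with $(CL_0)^r/r!\le\zeta$. Let $\chi_v$ indicate that either $v\in I^V(L)\setminus I^S(L)$, or a chain of $r$ arrows ends at $v$ during $[0,L]$. Then $E\sum_v\chi_v\le5\zeta N=\delta N/2$. Each $\chi_v$ depends only upon marks within distance $r$ of $v$, so the bounded differences inequality gives (12).

We now argue in the manner of Freidlin–Wentzell theory. Call block $j$, the interval $[jL,(j+1)L]$, *good* if restarting from $V$ at its beginning would add at most $\delta N$ individuals to $I^V((j+1)L)$. Block 0 is good. Let $J$ be the first integer with $|I^V(JL)|<\delta N$. For any integer $B\ge1$, extinction by time $nL$ implies that $J\le n$ and that one of two things happens.

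The first possibility is that $B$ consecutive blocks before time $JL$ are all bad. By (12) and the Markov property, this has probability at most $ne^{-cBN}$.

The second is that some block $j$ with $j<J\le j+B$ is good. Then the process restarted from $V$ at time $jL$ is made extinct by curing a set $S_1$ at time $(j+1)L$ and a set $S_2$ at time $JL$, each of size at most $\delta N$.

Fix $j,J,S_1,S_2$, and consider this last event. Insert an extra interval of length $\delta$ at each of the two times. With probability at least
$$\Big[(1-e^{-\delta\min_v\gamma_v})^{\delta N}e^{-C\delta N}\Big]^2=e^{-\theta(\delta)N},$$
the inserted intervals contain no arrows, and contain recovery marks for all of $S_1$ and $S_2$ respectively. The event therefore has probability at most $e^{\theta(\delta)N}\Phi_T$, where $T=BL_0+1$. There are at most $nBe^{2N\,\mathrm{Ent}(\delta)}$ choices of $j,J,S_1,S_2$.

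Since $\Phi_T\ge\Phi_1\ge e^{-CN}$, we may choose $B$ so that $e^{-cBN}\le\Phi_T$. Then, for every $n$,
$$\Phi_{nL}\le n\beta,\qquad\text{where }\beta=(B+1)e^{\theta(\delta)N}\Phi_T .$$
Taking $n=\lfloor1/(2\beta)\rfloor$ gives $\tau\ge n/2$. As $\tau$ is also bounded away from zero,
$$\ln\tau\ge-\ln\Phi_T-\theta(\delta)N-C .$$
Choosing $\delta$ small completes the proof. $\square$
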